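\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\oG}{\overline{G}}
\newcommand{\fix}{\mathrm{fix}}

\begin{document}
\title[Transitive quaternionic equiangular lines]{Sets of $2d^{2}-d$ equiangular lines in $\HH^{d}$ admitting a transitive group exist in only finitely many dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B30; 20B25; 52C35; 11T24}
\keywords{Equiangular lines; tight projective design; quaternions; automorphism group}

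\begin{abstract}
A set of $2d^{2}-d$ equiangular lines in $\HH^{d}$ can be the orbit of a group for only finitely many $d$, and it can be the orbit of a solvable group only for $d\leq 2$. For $d\geq 3$ the group induced on the lines has socle $PSL_{2}(2d-1)$, or it is $A_{7}$ and $d=18$.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $\HH^{d}$, $d\geq 2$, be the right vector space over the quaternions with inner product $\langle x,y\rangle=\sum\overline{x}_{i}y_{i}$, and let $Sp(d)$ be its isometry group. A set $\X$ of lines, that is of $1$-dimensional subspaces, is \emph{equiangular} if $|\langle x,y\rangle|$ takes the same value $\alpha$ whenever $x,y$ are unit vectors on distinct lines of $\X$. In this case $|\X|\leq 2d^{2}-d$ (see \cite[Proposition 2.2]{CKM}), and we call $\X$ \emph{maximal} if equality holds. The maximal sets are also known as tight projective $2$-designs or quaternionic SICs. An \emph{automorphism group} of $\X$ is a subgroup $G$ of $Sp(d)$ preserving $\X$. We always assume that $-1\in G$, and we write $\oG=G/\langle-1\rangle$.

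In $\CC^{d}$ the corresponding bound is $d^{2}$. In 1999, Zauner \cite{Za} conjectured that it is attained for every $d$ by an orbit of the Weyl--Heisenberg group, which is nilpotent. In 2010, Zhu \cite{Zh} showed that in prime dimension every transitive set of $d^{2}$ equiangular lines is an orbit of that group. The $2$-transitive sets of complex equiangular lines were later classified by Iverson and Mixon \cite{IM} and by Dempwolff and Kantor \cite{DK}.

Less is known over $\HH$. Six equiangular lines in $\HH^{2}$ were described by Khatirinejad \cite{Kh} and by Et-Taoui \cite{Et}, and they are permuted transitively by $A_{6}$. In 2016, Cohn, Kumar and Minton \cite{CKM} gave a computer-assisted proof that $\HH^{3}$ contains $15$ equiangular lines. Their numerical searches found no maximal set in higher dimension, which led them to suggest that the quaternionic problem behaves quite differently from Zauner's; see also \cite{IKM}. The quaternionic form of Zauner's conjecture is discussed by Waldron in \cite{W1}, and in \cite{W2} he raises the problem of finding an infinite family of optimal sets as orbits of finite groups, in the manner of the complex case. As far as we know, no dimension has previously been excluded, even under a transitivity assumption. We prove that there is no infinite family of transitive maximal sets.

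\begin{theorem}\label{main}
Let $\X$ be a maximal set of equiangular lines in $\HH^{d}$, $d\geq 3$, admitting a transitive automorphism group $G$. Then one of the following holds:
\begin{enumerate}
\item $q=2d-1$ is a prime power, $PSL_{2}(q)\trianglelefteq\oG\leq P\Gamma L_{2}(q)$, and $PSL_{2}(q)$ acts on $\X$ as on the $2$-subsets of $PG_{1}(q)$. Moreover $q<q_{0}$, where $q_{0}$ is an effectively computable absolute constant.
\item $d=18$, $\oG\cong A_{7}$, and the stabilizer in $\oG$ of a line is a Klein four-group.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $d\geq 2$. The space $\HH^{d}$ contains $2d^{2}-d$ equiangular lines forming an orbit of a subgroup of $Sp(d)$ for only finitely many $d$. It contains such an orbit of a solvable subgroup if and only if $d=2$.
\end{corollary}

We do not decide which of the finitely many cases left by Theorem \ref{main} actually occur, and we make no claim on the existence of maximal sets with an intransitive automorphism group.

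The argument runs as follows. In Theorem \ref{inv} we compare two counts of the lines fixed by an involution. Since $\alpha$ is irrational, it turns out that $-1$ is the only involution of $G$, whether $G$ is transitive or not. In Theorem \ref{odd} we use a bound on the number of fixed lines to show that a transitive $G$ has no non-trivial normal subgroup of odd order. The theorem of Gorenstein and Walter \cite{GW} then applies, and in Theorem \ref{AS} we determine $\oG$ and its action. Finally, in Theorem \ref{large} we express the inner products in the $PSL_{2}(q)$ case by hypergeometric character sums, and we show that their modulus cannot be constant when $q$ is large. The classification of the finite simple groups is not needed.

\section{Preliminary reductions}

From now on $\X$ is a maximal set in $V=\HH^{d}$, $v=|\X|=d(2d-1)$, and $G$ is an automorphism group of $\X$. Let $\Herm$ be the real space of the Hermitian operators on $V$, with inner product $A\cdot B=\mathrm{Re}\,\mathrm{tr}(AB)$. Its dimension is $v$. For a line $X$ spanned by a unit vector $x$, put $P_{X}=xx^{*}$. The facts in the first lemma are standard (compare \cite{CKM,LS,W1}), and we include their short proofs.

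\begin{lemma}\label{basic}
The following hold:
\begin{enumerate}
\item The $P_{X}$, $X\in\X$, form a basis of $\Herm$. Also $\sum_{X}P_{X}=(2d-1)I$ and $\alpha^{2}=2/(2d+1)$.
\item If $F$ lines of $\X$ lie in a subspace of dimension $a$, then $F(2d+1-2a)\leq a(2d-1)$.
\item If $u$ is a unit vector, then $\sum_{X}(uu^{*}\cdot P_{X})^{2}=3(2d-1)/(2d+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gram matrix of the $P_{X}$ has diagonal entries $1$ and all other entries $\alpha^{2}<1$. It is non-singular, so they form a basis. If $A=\sum c_{X}P_{X}$, then
\begin{equation}\label{coef}
A\cdot P_{X}=(1-\alpha^{2})c_{X}+\alpha^{2}\,\mathrm{tr}A.
\end{equation}
For $A=I$ this shows that all the $c_{X}$ are equal, hence equal to $d/v$, and (1) follows.

If $S$ is the sum of the $F$ projections in (2), then $F^{2}/a\leq S\cdot S=F+F(F-1)\alpha^{2}$, which gives (2).

If $\mathrm{tr}A=0$, then $\sum_{X}(A\cdot P_{X})^{2}=(1-\alpha^{2})A\cdot A$ by (\ref{coef}). Taking $A=uu^{*}-I/d$ we obtain (3).
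\end{proof}

We also regard $V$ as a complex space $V_{\CC}$ of dimension $2d$, and we denote by $\chi$ the character of $G$ on $V_{\CC}$. Right multiplication by $j$ is an antiunitary map $J$ with $J^{2}=-1$ which commutes with $G$. Write $\langle x,y\rangle=(x,y)+j\omega(x,y)$ with $(x,y),\omega(x,y)\in\CC$. Then $(\,,\,)$ is a Hermitian inner product, $\omega$ is a symplectic form, and
\begin{equation}\label{mod}
|\langle x,y\rangle|^{2}=|(x,y)|^{2}+|(Jx,y)|^{2}.
\end{equation}
Unless $V_{\CC}$ is mentioned, subspaces, dimensions and irreducibility refer to $\HH$. The number of lines of $\X$ fixed by $g$ is denoted by $\fix(g)$.

\begin{lemma}\label{perm}
The group $\oG$ acts faithfully on $\X$, and the following hold:
\begin{enumerate}
\item The complex permutation module of $G$ on $\X$ is isomorphic to $\Lambda^{2}V_{\CC}$. In particular, $\fix(g)=(\chi(g)^{2}-\chi(g^{2}))/2$.
\item A subgroup $K$ of $G$ has exactly $\dim\Herm^{K}$ orbits on $\X$. In particular, $K$ is transitive if and only if it is irreducible on $V$.
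\item The lines of $\X$ fixed by $g\in G$ all lie in one eigenspace of $g+g^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(1), $\Herm$ is the real permutation module. The only isometries centralizing $\Herm$ are $\pm1$, so $\oG$ is faithful. The map sending $A$ to the form $\omega(x,Ay)$ identifies $\Herm\otimes\CC$ with the space of the alternating forms on the self-dual module $V_{\CC}$. This gives (1) and (2).

If $gx=xu$ with $u\in\HH$, then $(g+g^{-1})x=2\,\mathrm{Re}(u)x$. Distinct eigenspaces of the Hermitian operator $g+g^{-1}$ are orthogonal, while $\alpha\neq0$. Hence (3) holds.
\end{proof}

The next proof combines a trace count in the style of Benson \cite{Be} with an irrationality argument of the kind used by P.~M.~Neumann for real equiangular lines (see \cite{LS}).

\begin{theorem}\label{inv}
The only involution of $G$ is $-1$. Consequently, the Sylow $2$-subgroups of $\oG$ are cyclic or dihedral, and each involution of $\oG$ fixes exactly $d$ lines of $\X$.
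\end{theorem}

Here and below the Klein four-group counts as dihedral.

\begin{proof}
Let $\sigma\in G$ with $\sigma^{2}=1$ and $\sigma\neq\pm1$. Then $\sigma$ is Hermitian. By Lemma \ref{perm}(3), after replacing $\sigma$ with $-\sigma$ if necessary, the lines fixed by $\sigma$ lie in $\ker(\sigma-1)$. Put $\delta=\mathrm{tr}\,\sigma$, an integer with $|\delta|<d$. Then $\chi(\sigma)=2\delta$, and so $\fix(\sigma)=2\delta^{2}-d$.

For a unit vector $x$ on $X\in\X$, the number $\sigma\cdot P_{X}=\langle x,\sigma x\rangle$ is real. It equals $1$ if $X$ is fixed, and $\pm\alpha$ otherwise. Summing over $\X$ we get
\[
(2d-1)\delta=2\delta^{2}-d+k\alpha
\]
for some integer $k$. Now $\alpha^{2}=2/(2d+1)$ is not the square of a rational number, so $k=0$. Thus $(2\delta+1)(\delta-d)=0$, a contradiction.

It follows that the Sylow $2$-subgroups of $G$ are cyclic or generalized quaternion \cite[III.8.2]{Hu}, so those of $\oG$ are cyclic or dihedral. An involution of $\oG$ is the image of an element $\sigma$ with $\sigma^{2}=-1$. Then $\chi(\sigma)=0$ and $\fix(\sigma)=d$.
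\end{proof}

\emph{For the rest of the paper we assume that $d\geq3$ and that $G$ is transitive on $\X$.}

\section{Normal subgroups of odd order}

This section is devoted to the following result.

\begin{theorem}\label{odd}
$G$ has no non-trivial normal subgroup of odd order.
\end{theorem}

Suppose otherwise. By the Feit--Thompson theorem \cite{FT}, $G$ has a non-trivial normal elementary abelian $p$-subgroup $E$ with $p$ odd. Let $\Gamma$ be the set of the linear characters of $E$ occurring in $V_{\CC}$.

\begin{lemma}\label{E}
The group $E$ has $d$ orbits on $\X$, each of length $2d-1$. Hence $2d-1$ is a power of $p$. Moreover, $|\Gamma|=2d$ and $E_{X}\neq1$ for each $X\in\X$.
\end{lemma}

\begin{proof}
As $G$ is irreducible, $E$ fixes no non-zero vector. So $V$ is the sum of $t$ homogeneous components of the same dimension $e$, each corresponding to a pair of distinct conjugate characters of $E$. On each component the $E$-invariant Hermitian operators form a copy of the space of the complex Hermitian $e\times e$ matrices. By Lemma \ref{perm}(2), $E$ has $te^{2}$ orbits.

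These orbits have the same length, which is $v/(te^{2})=(2d-1)/e$. Since $e$ divides $d$, we get $e=1$. Thus $|\Gamma|=2d$. Therefore $|E|>2d-1$, and $E_{X}\neq1$.
\end{proof}

\begin{lemma}\label{seven}
We have $(d,p)=(4,7)$ and $|E|=49$, and the four $E$-orbits have four distinct stabilizers. If $1\neq g\in E_{X}$, then three members of $\Gamma$ take the same value at $g$.
\end{lemma}

\begin{proof}
Let $1\neq g\in E_{X}$ and put $F=\fix(g)$. Since $E$ is abelian, $F=r(2d-1)$, where $r\geq1$ is the number of $E$-orbits fixed pointwise by $g$. Put $c=(v-F)/p$. By Lemma \ref{perm}(1), the eigenvalue $1$ of $g$ on $\Lambda^{2}V_{\CC}$ has multiplicity $c+F$, and every other $p$-th root of unity has multiplicity $c$.

Let $W$ be the eigenspace of $g+g^{-1}$ containing the fixed lines, and put $a=\dim W$ and $b=d-a$. Lemma \ref{basic}(2) gives
\begin{equation}\label{rel}
r(2b+1)\leq a.
\end{equation}
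In particular $2b\leq a-1$ and $3a\geq2d+1$, so $a\geq3$.

Assume that $g$ is trivial on $W$. Then $b\geq1$ and $c+F\geq a(2a-1)$. Hence
\[
2c\leq(p-1)c=v-(c+F)\leq b(4a+2b-1)\leq(a-1)(5a-2)/2,
\]
and so $F\geq(3a^{2}+3a-2)/4$. On the other hand, Lemma \ref{basic}(2) yields
\[
F\leq a+\frac{2a(a-1)}{2b+1}\leq\frac{2a^{2}+a}{3}.
\]
Together these give $a^{2}+5a-6\leq0$, which is false. Thus $g$ is non-trivial on $W$.

Let $\zeta$ be a primitive $p$-th root of unity such that the eigenvalues of $g$ on $W_{\CC}$ are $\zeta^{\pm1}$. Let $m_{i}=m_{-i}$ be the multiplicity of $\zeta^{i}$ on $V_{\CC}$. Then $m_{1}=a$, and the remaining $2b$ eigenvalues form $b$ inverse pairs.

Assume that $p=3$, and put $n=a-2b$, so that $1\leq n\leq d$. Then $\chi(g)=\chi(g^{2})=-n$, and hence $F=n(n+1)/2$. The power $2d-1$ of $3$ divides $F$, so it divides $n$ or $n+1$. This is impossible for $d\geq3$.

Thus $p\geq5$. The eigenvalue $\zeta^{2}$ on $\Lambda^{2}V_{\CC}$ shows that $c\geq\binom{a}{2}$. The $p-3$ roots of unity other than $1,\zeta^{\pm2}$ arise only from pairs involving one of the remaining $2b$ eigenvalues. There are $4ab+b(2b-1)$ such pairs, and at least $b$ of them have product $1$. Therefore
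\begin{equation}\label{pairs}
(p-3)\binom{a}{2}\leq4ab+2b(b-1).
\end{equation}
The right side is at most $(a-1)(5a-3)/2$, so $p\leq7$. Also $b\geq1$.

Assume that $p=5$. Equating the multiplicities of $\zeta$ and $\zeta^{2}$ on $\Lambda^{2}V_{\CC}$ we obtain
\[
m_{0}a+m_{2}a+\binom{m_{2}}{2}=m_{0}m_{2}+m_{2}a+\binom{a}{2}.
\]
As $a>b\geq m_{2}$, this means that $2m_{0}=a+m_{2}-1$. Then $2d-1=m_{0}+2(a+m_{2})-1=5m_{0}+1$, which is not a power of $5$.

Hence $p=7$, and (\ref{pairs}) reads $a(a-1)\leq2ab+b(b-1)$. This fails when $b\leq(a-2)/4$, so $r=1$ by (\ref{rel}). Since $c+F\geq a^{2}$, we have
\[
(2d-1)(d+6)=v+6F=7(c+F)\geq7(2d+1)^{2}/9.
\]
Thus $(10d-61)(d-1)\leq0$. As $2d-1$ is a power of $7$, we get $d=4$, $a=3$ and $b=1$. The equality $a=3$ is the last assertion of the lemma, and $r=1$ shows that distinct orbits have distinct stabilizers.

Finally, no non-trivial element of $E_{X}$ is trivial on the line $X$, since it would be trivial on the corresponding $W$. So $E_{X}$ embeds in the multiplicative group of $\HH$. Hence $|E_{X}|=7$ and $|E|=49$.
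\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Let $S$ be a Sylow $2$-subgroup of $\oG$. It is transitive on the set of the four $E$-orbits. Let $\sigma$ be an involution of $S$. On an $E$-orbit which it preserves, $\sigma$ acts as an affine map of $\FF_{7}$, so it fixes $1$ or $7$ lines there. In total it fixes $4$ lines by Theorem \ref{inv}. Hence $\sigma$ preserves each orbit and inverts each $E/E_{X}$. Since it normalizes four subgroups of order $7$ of $E\cong\FF_{7}^{2}$, it acts on $E$ as a scalar, namely as $-1$.

As this holds for every involution, $S$ contains no four-group. Thus $S$ is cyclic and faithful on $E$. It is transitive on the four orbits while its involution preserves each of them, so $S$ contains an element $s$ of order $8$.

We may identify the character group of $E$ with the additive group of $\FF_{49}$ in such a way that $s$ acts as multiplication by a primitive $8$-th root of unity. The set $\Gamma$ is $s$-invariant, has size $8$ and does not contain $0$. So it is a fibre of the norm map $\xi\mapsto\xi^{8}$. The norm is an anisotropic quadratic form over $\FF_{7}$, and hence no three members of $\Gamma$ lie on an affine line. This contradicts the last assertion of Lemma \ref{seven}.
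\end{proof}

\section{Reduction to two almost simple cases}

\begin{theorem}\label{AS}
One of the following holds:
\begin{enumerate}
\item $q=2d-1$ is a prime power and $PSL_{2}(q)\trianglelefteq\oG\leq P\Gamma L_{2}(q)$. The preimage $L\cong SL_{2}(q)$ of $PSL_{2}(q)$ is irreducible on $V$, and it acts on $\X$ as on the $2$-subsets of $PG_{1}(q)$.
\item $d=18$, $\oG\cong A_{7}$, and $\oG_{X}$ is a Klein four-group.
\end{enumerate}
\end{theorem}

Put $N=2d-1$, an odd divisor of $|\oG|$ with $N\geq5$. By Theorem \ref{odd}, $\oG$ has no non-trivial normal subgroup of odd order. If its Sylow $2$-subgroups were cyclic, it would have a normal $2$-complement and would be a $2$-group, which is not the case. So they are dihedral by Theorem \ref{inv}.

Gorenstein and Walter \cite{GW} proved that a finite group with dihedral Sylow $2$-subgroups and no non-trivial normal subgroup of odd order is a $2$-group, or $A_{7}$, or lies between $PSL_{2}(q)$ and $P\Gamma L_{2}(q)$ for an odd prime power $q$. Here $q\neq3$, because $N$ does not divide $24$. Thus $T=\mathrm{Soc}(\oG)$ is $A_{7}$ or $PSL_{2}(q)$ with $q\geq5$. Its preimage $L$ in $G$ has a unique involution, so $L$ is $2.A_{7}$ or $SL_{2}(q)$ respectively.

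Let $\iota(K)$ be the number of involutions of a group $K$. Counting the pairs formed by an involution of $T$ and a line fixed by it, we get $d\,\iota(T)=v\,\iota(T_{X})$ by Theorem \ref{inv}. That is,
\begin{equation}\label{count}
\iota(T)=N\,\iota(T_{X}).
\end{equation}

\begin{lemma}\label{A7}
If $T\cong A_{7}$, then Theorem \ref{AS}(2) holds.
\end{lemma}

\begin{proof}
Here $\oG=T$, and $N$ divides $\iota(T)=105$. The faithful irreducible characters of $2.A_{7}$ have degrees $4$, $14$, $20$ and $36$ by \cite{At}. As $V$ is irreducible, $2d$ is one of these numbers or twice one of them. Hence $d=4$ or $d=18$.

If $d=4$, then $|T_{X}|=90$. A group of order $90$ contains an element of order $15$, and $A_{7}$ does not. So $d=18$, $|T_{X}|=4$ and $\iota(T_{X})=3$.
\end{proof}

\begin{lemma}\label{PSL}
If $T\cong PSL_{2}(q)$, then Theorem \ref{AS}(1) holds.
\end{lemma}

\begin{proof}
Write $q=p^{h}$ with $p$ prime, and let $\varepsilon=\pm1$ be such that $q\equiv\varepsilon\pmod4$. Then $\iota(T)=q(q+\varepsilon)/2$, so by (\ref{count})
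\begin{equation}\label{div}
N=\gcd(N,q)\gcd(N,q+\varepsilon).
\end{equation}

Let $o$ be the number of $T$-orbits on $\X$. The abelian group $\oG/T$, whose order divides $2h$, permutes them transitively. An involution of $\oG$ fixes a line, so it preserves one of these orbits and hence all of them. Since a dihedral group is generated by involutions, $o$ is odd and divides $h$.

By Clifford's theorem, $V$ is an orthogonal sum of $t$ irreducible $L$-modules of the same complex dimension $n$. The projections onto them lie in $\Herm^{L}$, so $t\leq o$. Hence either $t=1$, or $h\geq\max(t,3)$.

The irreducible quaternionic representations of $SL_{2}(q)$ in which the central involution acts as $-1$ are known from the character table \cite[\S38]{Do} and the Schur indices \cite{Ja}. They have $n=q+1$ or $n=q-1$, or $n=(q-1)/2$ with $\varepsilon=1$. (For $\varepsilon=-1$, the two conjugate characters of degree $(q+1)/2$ together give one representation with $n=q+1$.) As $N=tn-1$ is odd, we have the following divisibilities.
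\[
\begin{array}{c|c|c}
n&\gcd(N,q)\text{ divides}&\gcd(N,q+\varepsilon)\text{ divides}\\ \hline
q+1&t-1&2t-1\\
q-1&t+1&2t+1\\
(q-1)/2&t+2&t+1
\end{array}
\]

If $t\geq2$, then (\ref{div}) gives $t(q-1)/2-1\leq N\leq(t+2)(2t+1)$. This is false, because $q\geq3^{\max(t,3)}$. So $t=1$. If $n\neq q+1$, then the odd number $N$ divides $6$, whereas $N\geq5$. Thus $N=q$ and $L$ is irreducible, hence transitive on $\X$.

Now $|T_{X}|=q-1$, and $\iota(T_{X})=(q+\varepsilon)/2$ by (\ref{count}). By Dickson's theorem \cite[II.8.27]{Hu}, a subgroup of $T$ of order prime to $p$ is cyclic, dihedral, $A_{4}$, $S_{4}$ or $A_{5}$. At least half of the elements of $T_{X}$ are involutions, so $T_{X}$ is dihedral of order $q-1$. It is therefore the stabilizer of a $2$-subset of $PG_{1}(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AS}]
Combine Lemmas \ref{A7} and \ref{PSL}.
\end{proof}

\section{The case $PSL_{2}(q)$}

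It remains to prove the following.

\begin{theorem}\label{large}
In Theorem \ref{AS}(1), $q$ is bounded by an effectively computable absolute constant.
\end{theorem}

We may assume that $q>7$. All implied constants below are absolute and effective. Multiplicative characters of $\FF_{q}$ are extended by zero, and $\varphi$ is the quadratic character. A character $\eta$ is \emph{odd} if $\eta(-1)=-1$, and \emph{even} otherwise.

\subsection{The shape of a line}

The $L$-module $V_{\CC}$ has dimension $q+1$ and is induced from an odd character $\theta$ of a Borel subgroup. A quaternionic unitary representation is determined by its complex character, so we may use the following model. The space $V_{\CC}$ consists of the functions $u$ on $\FF_{q}^{2}\setminus\{0\}$ such that $u(tw)=\theta(t)u(w)$, with $(gu)(w)=u(g^{-1}w)$ and
\[
(u,u')=\sum_{[w]}\overline{u(w)}u'(w),\qquad (Ju)(w')=q^{-1/2}\sum_{[w]}\theta(\det(w,w'))\overline{u(w)}.
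\]
The sums run over the points of $PG_{1}(q)$. The map $J$ commutes with $L$, it is antiunitary because $\theta\neq1$, and $J^{2}=\theta(-1)=-1$.

For a point $c$ of $PG_{1}(q)$, let $\delta_{c}$ be a unit vector supported on $c$. These vectors form an orthonormal basis of $V_{\CC}$, and $L$ permutes the lines $\delta_{c}\HH$. By (\ref{mod}),
\begin{equation}\label{delta}
|\langle\delta_{c},\delta_{c'}\rangle|=q^{-1/2}\qquad(c\neq c').
\end{equation}
Let $c_{1},c_{2}$ be the two coordinate axes, let $D$ be the diagonal subgroup of $L$, and put $Y=\delta_{c_{1}}\HH+\delta_{c_{2}}\HH$. The element $\mathrm{diag}(t,t^{-1})$ has eigenvalues $\theta(t)^{\pm1}$ on $Y_{\CC}$.

For a character $\eta\neq1,\theta$ put $\eta^{*}=\theta\overline{\eta}$, and define
\[
e_{\eta}(a,b)=(q-1)^{-1/2}\eta(a)\eta^{*}(b).
\]
These $q-3$ vectors are orthonormal, and $\mathrm{diag}(t,t^{-1})$ multiplies $e_{\eta}$ by $\theta\overline{\eta}^{2}(t)$. A change of variable in the definition of $J$ gives $Je_{\eta}=\epsilon_{\eta}e_{\eta^{*}}$, where $\epsilon_{\eta}$ is a normalized Jacobi sum of modulus $1$. The $e_{\eta}$ vanish on $c_{1}$ and $c_{2}$, so they form a complex basis of $Y^{\perp}$.

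Let $X\in\X$ be the line whose stabilizer in $L$ is the stabilizer $M$ of $\{c_{1},c_{2}\}$. Choose a unit vector $x\in X$ which is an eigenvector of $D$ on $V_{\CC}$, and write
\[
x=y+z,\qquad y\in Y,\qquad z=\sum_{\eta\in I}b_{\eta}e_{\eta}\quad(b_{\eta}\neq0).
\]

\begin{lemma}\label{shape}
The following hold:
\begin{enumerate}
\item $y=\delta_{c_{1}}a_{1}+\delta_{c_{2}}a_{2}$ with $|a_{1}|,|a_{2}|=O(q^{-1/4})$.
\item Either $|I|\leq1$, or $I=\{\eta,\eta\varphi\}$ for some $\eta$ and $q\equiv1\pmod4$.
\item If no entry of $g\in L$ is zero, then $q\,|\langle z,gz\rangle|^{2}=2+O(q^{-1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_{c}=|\langle\delta_{c},x\rangle|^{2}$. Then $\sum_{c}w_{c}=2$ by (\ref{mod}). Sum Lemma \ref{basic}(3) over the $q+1$ vectors $\delta_{c}$. Since $L$ is transitive on the $q(q+1)/2$ lines of $\X$, we obtain
\begin{equation}\label{w}
\sum_{c}w_{c}^{2}=\frac{6}{q+2}.
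\end{equation}
Hence $|\langle\delta_{c_{i}},y\rangle|=w_{c_{i}}^{1/2}=O(q^{-1/4})$, and (1) follows from (\ref{delta}).

The character by which $D$ acts on $x$ determines $\eta^{2}$ for all $\eta\in I$. If $y\neq0$, this character is $\theta^{\pm1}$. Then $I$ is contained in $\{1,\varphi\}$ or in $\{\theta,\theta\varphi\}$, and $|I|\leq1$ because $1,\theta\notin I$. Suppose that $y=0$ and $q\equiv3\pmod4$. Then $w_{c_{1}}=w_{c_{2}}=0$, and $M$ is transitive on the other $q-1$ points, so $w_{c}=2/(q-1)$ for each of them. Now (\ref{w}) gives $q=7$, contrary to our assumption. This proves (2).

All values of $z$ and of $Jz$ are $O(q^{-1/2})$, so $|\langle\delta_{c},z\rangle|=O(q^{-1/2})$ for every $c$. An element $g$ as in (3) maps $\{c_{1},c_{2}\}$ to a disjoint pair. Thus (1) and (\ref{delta}) yield
\[
|\langle x,gx\rangle-\langle z,gz\rangle|=O(q^{-3/4}).
\]
Since $g\notin M$, we have $|\langle x,gx\rangle|^{2}=2/(q+2)$, and (3) follows.
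\end{proof}

\subsection{Character sums}

Let $U=\mathbb{A}^{1}\setminus\{0,1\}$ over $\FF_{q}$. By a \emph{sheaf} we mean a lisse $\overline{\mathbb{Q}}_{\ell}$-sheaf on $U$ which is tame and pure of weight $0$, where $\ell\nmid q$ and an embedding of $\overline{\mathbb{Q}}_{\ell}$ in $\CC$ is fixed. Isomorphism, irreducibility and constituents are meant geometrically. Sums over $\lambda$ run over $U(\FF_{q})$. We use two known results.

\medskip
\noindent\textbf{(A)} (Katz \cite[Theorem 8.4.2]{Ka}.) Let $\rho_{1},\rho_{2},\rho_{3}$ be non-trivial characters with $\rho_{1}\rho_{2}\rho_{3}\neq1$, and put
\[
S(\rho_{1},\rho_{2},\rho_{3};\lambda)=q^{-1/2}\sum_{s\in\FF_{q}}\rho_{1}(s)\rho_{2}(s-1)\rho_{3}(s-\lambda).
\]
Then $-S$ is the trace function of an irreducible sheaf of rank $2$. It is a constant twist of the hypergeometric sheaf with characters $\{1,\rho_{1}\rho_{3}\}$ at $0$ and $\{\rho_{3},\rho_{1}\rho_{2}\rho_{3}\}$ at $\infty$. Its local monodromy at $0$ is unipotent and non-trivial if $\rho_{1}\rho_{3}=1$, and it is semisimple otherwise. Its local monodromy at $1$ has characters $\{1,\rho_{2}\rho_{3}\}$.

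\medskip
\noindent\textbf{(B)} (Deligne \cite{De}.) If a sheaf of rank $R$ has no trivial constituent, then its trace function $t$ satisfies $|\sum_{\lambda}t(\lambda)|\leq R\sqrt{q}$. If it is irreducible, then $\sum_{\lambda}|t(\lambda)|^{2}=q+O(R^{2}\sqrt{q})$.

\medskip
We estimate sums of products of trace functions by comparing local monodromies, following the method of Katz \cite{Ka} and of Fouvry, Kowalski and Michel \cite{FKM}.

For $\lambda\neq0,1$ define $g_{\lambda}\in L$ by
\[
g_{\lambda}^{-1}(a,b)=\Bigl(\frac{a-\lambda b}{\lambda-1},\,a-b\Bigr).
\]
No entry of $g_{\lambda}$ is zero. Summing over the points $[(s,1)]$ we find, for $\xi,\eta\neq1,\theta$, that
\begin{equation}\label{coeff}
(e_{\xi},g_{\lambda}e_{\eta})=\frac{\sqrt{q}}{q-1}\,t_{\xi,\eta}(\lambda),\qquad t_{\xi,\eta}(\lambda)=\overline{\eta}(\lambda-1)\,S(\overline{\xi},\eta^{*},\eta;\lambda).
\end{equation}
Here $\overline{\xi}\eta^{*}\eta=\xi^{*}\neq1$, so (A) applies. Hence $-t_{\xi,\eta}$ is the trace function of an irreducible sheaf $\G_{\xi,\eta}$ of rank $2$, whose local monodromy at $0$ is semisimple unless $\xi=\eta$.

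\begin{lemma}\label{twist}
If $I=\{\eta,\eta\varphi\}$, then $\G_{\eta,\eta}$ and $\G_{\eta\varphi,\eta\varphi}$ do not differ by a twist of rank $1$.
\end{lemma}

\begin{proof}
By Lemma \ref{shape}(2), $\varphi$ is even. As $\theta$ is odd, $\theta^{2}\neq1$. Up to twists of rank $1$, the two sheaves are those attached in (A) to $(\overline{\eta},\eta^{*},\eta)$ and to $(\overline{\eta}\varphi,\eta^{*}\varphi,\eta\varphi)$. Both of the latter are unipotent at $0$ and have characters $\{1,\theta\}$ at $1$.

A sheaf of rank $1$ which twists one into the other is therefore unramified at $0$ and at $1$. Being tame, it is trivial. Comparing the characters at $\infty$ we get $\{\eta,\eta^{*}\}=\{\eta\varphi,\eta^{*}\varphi\}$. Thus $\theta=\eta\eta^{*}=\eta^{2}\varphi$ is even, a contradiction.
\end{proof}

By Lemma \ref{shape}(1), $\|z\|^{2}=1-O(q^{-1/2})$. So we may assume that $I$ is not empty, and we fix $\beta\in I$ with
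\begin{equation}\label{big}
|b_{\beta}|^{2}\geq\tfrac12-O(q^{-1/2}).
\end{equation}
Let $\A$ be the sheaf of the endomorphisms of trace zero of $\G_{\beta,\beta}$. Its trace function is
\[
A(\lambda)=|t_{\beta,\beta}(\lambda)|^{2}-1,\qquad |A(\lambda)|\leq3.
\]
The monodromy group of $\G_{\beta,\beta}$ is irreducible and contains a non-trivial unipotent element, so its Zariski closure contains $SL_{2}$. Hence $\A$ is irreducible and self-dual of rank $3$, and its local monodromy at $0$ is a Jordan block of size $3$. By (B),
\begin{equation}\label{A}
\sum_{\lambda}A(\lambda)=O(\sqrt{q}),\qquad\sum_{\lambda}A(\lambda)^{2}=q+O(\sqrt{q}).
\end{equation}

\begin{lemma}\label{corr}
Let $t$ and $t'$ be among the functions $t_{\xi,\eta}$ and $t_{\xi^{*},\eta}$ with $\xi,\eta\in I$. Then $\sum_{\lambda}t(\lambda)\overline{t'(\lambda)}A(\lambda)$ is $q+O(\sqrt{q})$ if $t$ and $t'$ both have index $(\beta,\beta)$, and it is $O(\sqrt{q})$ otherwise.
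\end{lemma}

\begin{proof}
In the first case the summand is $A^{2}+A$, and we apply (\ref{A}). In general, let $\G$ and $\G'$ be the sheaves corresponding to $t$ and $t'$. By (B) the sum is $O(\sqrt{q})$ unless $\A$ is a constituent of the semisimple sheaf $\G\otimes\G'^{\vee}$. Suppose that it is.

Then $\G\otimes\G'^{\vee}$ has a Jordan block of size $3$ at $0$, so neither $\G$ nor $\G'$ is semisimple at $0$. For $\xi,\eta\in I$ the character $\overline{\xi}\eta$ is even by Lemma \ref{shape}(2). So $\xi^{*}\eta=\theta\overline{\xi}\eta$ is odd, and $\xi^{*}\neq\eta$. It follows that $\G=\G_{\xi,\xi}$ and $\G'=\G_{\eta,\eta}$ for some $\xi,\eta\in I$.

The complement of $\A$ in $\G\otimes\G'^{\vee}$ has rank $1$, so $\G$ is a twist of $\G'$. Hence $\xi=\eta$ by Lemma \ref{twist}. Now $\G_{\eta,\eta}$ and $\G_{\beta,\beta}$ have isomorphic irreducible adjoint representations. As $PGL_{2}\cong SO_{3}$, their projective representations are equivalent, so they differ by a twist. Thus $\eta=\beta$, again by Lemma \ref{twist}.
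\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Put
\[
Q_{1}=\sum_{\xi,\eta\in I}\overline{b}_{\xi}b_{\eta}\,t_{\xi,\eta},\qquad Q_{2}=\sum_{\xi,\eta\in I}\overline{\epsilon}_{\xi}b_{\xi}b_{\eta}\,t_{\xi^{*},\eta}.
\]
By (\ref{coeff}), $(z,g_{\lambda}z)$ and $(Jz,g_{\lambda}z)$ are obtained from $Q_{1}(\lambda)$ and $Q_{2}(\lambda)$ by multiplying by $\sqrt{q}/(q-1)$. So (\ref{mod}) and Lemma \ref{shape}(3) give
\[
|Q_{1}(\lambda)|^{2}+|Q_{2}(\lambda)|^{2}=2+O(q^{-1/4})
\]
for every $\lambda$. Multiply this by $A(\lambda)$ and sum over $\lambda$. The left side becomes $|b_{\beta}|^{4}q+O(\sqrt{q})$ by Lemma \ref{corr}. The right side becomes $O(q^{3/4})$ by (\ref{A}). In view of (\ref{big}) we obtain $q/4\leq O(q^{3/4})$, and so $q$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{AS}, and then Theorem \ref{large} to its first case.
\end{proof}

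\begin{proof}[Proof of Corollary \ref{cor}]
Adjoining $-1$ to a group affects neither its orbits on lines nor its solvability. By Theorem \ref{main}, $d$ is bounded, and the group is non-solvable if $d\geq3$.

For $d=2$, the lines of $\HH^{2}$ form a sphere $S^{4}$ on which $Sp(2)$ induces $SO(5)$. The six vertices of a regular simplex form a maximal set, and the rotation group $A_{6}$ of the simplex contains a transitive subgroup isomorphic to $A_{4}$.
\end{proof}

\end{document}
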